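\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}  }}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Chromatic number and cospectral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call two graphs cospectral if their adjacency matrices have the same
eigenvalues. We find a constant $C$ and connected regular cospectral graphs
$G$ and $H$, of arbitrarily large order $n$, such that
\[
\chi(G)=3\qquad\text{and}\qquad\chi(\overline{H})\leq C.
\]
In particular, $\chi(H)\geq n/C$. Hence no function of the adjacency and
Laplacian spectra approximates the chromatic number, the clique number or the
independence number within a factor $o(n)$. Both the value $3$ and the order of
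magnitude of the gap are best possible.

We also show that a $3$-chromatic graph can be cospectral with a graph whose
cliques and independent sets all have size $O(\log n)$.\bigskip
\end{abstract}

For a graph $G$, let $\mu(G)$ and $\mu_{\min}(G)$ denote the extreme eigenvalues
of its adjacency matrix $A(G)$, and let $\chi(G)$, $\omega(G)$ and $\alpha(G)$
denote its chromatic, clique and independence numbers. We use $J_m$ for the
all-ones matrix of order $m$, and $K_m$ both for the complete graph and for the
matrix $J_m-I_m$.

The classical theorems of Hoffman \cite{Hof70} and Wilf \cite{Wil67} state that
every graph with an edge satisfies
\begin{equation}
1+\frac{\mu(G)}{-\mu_{\min}(G)}\leq\chi(G)\leq1+\mu(G).\label{hw}
\end{equation}
Nikiforov \cite{Nik07} found a companion to the lower bound that involves the
Laplacian, and later bounds draw on the entire spectrum; see
\cite{WoEl13,AnLi15,ElWo17,CoHi26}. Behind all this work lies one question: how
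much do the eigenvalues know about the chromatic number? They decide whether
$\chi(G)\leq2$. We prove that in the worst case they know essentially nothing
more.

\begin{theorem}
\label{thmain} There is a constant $C$ with the following property. Let $N\geq4$
be a power of $2$, and let $F$ be any graph of order $N+1$. For each of the two
conditions below, there are connected regular cospectral graphs $G$ and $H$ of
order $n=C(N+1)$ such that $\chi(G)=3$ and $H$ satisfies that condition:

\emph{(i)} $V(H)$ can be partitioned into $C$ cliques of size $N+1$;

\emph{(ii)} $V(H)$ can be partitioned into $C$ sets, half of which induce $F$
and half of which induce $\overline{F}$.
\end{theorem}

In case (i) we have
\[
\omega(G)=\chi(G)=3,\qquad\alpha(G)\geq n/3,
\]
whereas
\[
\chi(H)\geq\omega(H)\geq n/C,\qquad\alpha(H)\leq C.
\]
Regular cospectral graphs also share their Laplacian, signless Laplacian,
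normalized Laplacian and Seidel spectra, and so do their complements. Therefore
\emph{every} lower bound on the chromatic number that depends only on these
spectra is at most $3$ on $H$, and every such upper bound is at least $n/C$ on
$G$. The same goes for any parameter between $\omega$ and $\chi$, such as the
fractional chromatic number or the Lov\'{a}sz number of the complement.

In case (ii), choose $F$ with no clique or independent set larger than
$2\log_2(N+1)$, as in \cite{Erd47}. Then $\omega(H)$ and $\alpha(H)$ are both
$O(\log n)$. Case (ii) also shows that every graph of order $m$ is an induced
subgraph of a regular graph of order $O(m)$ that has the spectrum of a
$3$-chromatic graph.

Our value of $C$ is enormous. If we ask only for equal adjacency spectra, the
constant becomes modest.

\begin{theorem}
\label{thsmall} If $N\geq4$ is a power of $2$, there are cospectral graphs $G$
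and $H$ of order $17N+2$ with $\chi(G)=3$ and $\omega(H)\geq N+1$. Consequently,
for every $n\geq70$ there are cospectral graphs of order $n$ with $\chi(G)=3$
and $\chi(H)>n/34$.
\end{theorem}

Cospectral graphs with different chromatic numbers have long been known, even
among strongly regular graphs \cite{HaTo96}, but we know of no earlier pairs in
which one chromatic number is bounded and the other is linear. Theorem
\ref{thtail} below shows that graphs with boundedly many distinct eigenvalues
cannot give Theorem \ref{thmain}(i). Nor can the pairs built from the method of
Cai, F\"{u}rer and Immerman \cite{CFI92,AtDa19}: graphs that the two-dimensional
Weisfeiler--Leman algorithm fails to distinguish have the same Lov\'{a}sz number
\cite{MRV24}, as do their complements, so if one is $3$-colorable, the other
contains no $K_4$. Limitations of a particular spectral bound were established,
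for instance, in \cite{KwWi24}; Theorem \ref{thmain} applies at once to all bounds
computed from the spectra listed above.

The graphs in Theorem \ref{thmain} come from a result about matrices. A
\emph{signed graph} is a symmetric matrix $Y$ with entries $0,\pm1$ and zero
diagonal. Its underlying graph $|Y|$ is obtained by taking absolute values of
the entries. Note that $Y$ and $-Y$ have the same eigenvalues if and only if
$\tr Y^p=0$ for all odd $p\geq1$.

\begin{theorem}
\label{thsign} There is a constant $C_0$ with the following property. Let $N\geq4$
be a power of $2$, let $m=N+1$, and let $F$ be a graph of order $m$. In each of
the cases \emph{(i)} and \emph{(ii)} of \emph{(d)} below, there is a signed graph
$Y$ of order $C_0m$ such that:

\emph{(a)} $\tr Y^p=0$ for all odd $p$;

\emph{(b)} $|Y|$ is regular, connected, and contains a triangle;

\emph{(c)} the vertices form three groups, with $Y_{uv}\geq0$ if $u,v$ are in the
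same group and $Y_{uv}\leq0$ otherwise;

\emph{(d)} the vertices can be partitioned into $m$-sets whose principal
submatrices are \emph{(i)} all equal to $K_m$, or \emph{(ii)} half equal to $A(F)$
and half equal to $A(\overline{F})$.
\end{theorem}

We shall repeatedly use the following observation: if real symmetric matrices
$M_1,\ldots,M_s$ have pairwise orthogonal column spaces, then $M_iM_j=0$ for
$i\neq j$, and so
\begin{equation}
\tr(M_1+\cdots+M_s)^p=\tr M_1^p+\cdots+\tr M_s^p.\label{orth}
\end{equation}

For odd $p$ we have $\tr K_{N+1}^p=N^p-N$. The key to everything is that all
these numbers can be cancelled simultaneously by one tripartite signed graph of
linear order. The telescoping in the next proof is modeled on the way an operator
of nonzero trace is written as a sum of commutators; see \cite{DFWW04}.

\begin{lemma}
\label{lew} If $N\geq4$ is a power of $2$, there is a tripartite signed graph $W$,
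with three classes of size $5N/2$, such that
\[
\tr W^p=N-N^p\qquad\text{for all odd }p.
\]
\end{lemma}

\begin{proof}
Let $N=2^L$. Each class consists of a copy of $\{0,1,\ldots,2N-1\}$ and $N/2$
further vertices. Split the further vertices into $N/2$ disjoint triangles, each
meeting all three classes, and give all their edges the sign $-1$. These
triangles are the \emph{pieces of level} $0$. Each has eigenvalues $-2,1,1$.

Next let $1\leq j\leq L-1$, and let $T\subset\{0,\ldots,2N-1\}$ be one of the
$N/2^{j+1}$ dyadic intervals of length $2^{j+2}$. Let $T_1,T_2,T_3$ be its first
three quarters. For $a=1,2,3$, let $\mathbf{h}_{T,a}$ be the vector supported on the
copy of $T_a$ in class $a$, equal to $1$ on its first half and to $-1$ on its
second half. The matrix
\[
W_T=-\sum_{a\neq b}\mathbf{h}_{T,a}\mathbf{h}_{T,b}^{\top}
\]
is a \emph{piece of level} $j$. The three vectors are orthogonal and have squared
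norm $2^j$, so the nonzero eigenvalues of $W_T$ are $-2^{j+1},2^j,2^j$. Let $W$ be
the sum of all pieces.

Suppose that $W_T$ has a nonzero entry at position $x$ of class $a$ and position
$y$ of class $b$. The smallest dyadic interval containing $x$ and $y$ is the first
half of $T$ if $\{a,b\}=\{1,2\}$, and is $T$ otherwise. Thus $a,b,x,y$ determine
$T$. It follows that distinct pieces have disjoint supports, and $W$ is a
tripartite signed graph.

For fixed $a$, the vectors $\mathbf{h}_{T,a}$ are the Haar vectors of distinct
dyadic intervals. They are pairwise orthogonal, because two such intervals are
disjoint or one lies in a half of the other. Hence (\ref{orth}) applies to the
pieces. There are $N/2^{j+1}$ pieces of level $j$ for each $0\leq j\leq L-1$, so
for odd $p$,
\[
\tr W^p=\sum_{j=0}^{L-1}\frac{N}{2^{j+1}}\left(2\cdot2^{jp}-2^{(j+1)p}\right)
=N\sum_{j=0}^{L-1}\left(2^{j(p-1)}-2^{(j+1)(p-1)}\right)=N-N^p.
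\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsign}]
We first write down a rational matrix that has the sign pattern (c) and whose
diagonal blocks are cliques. Then we cancel its odd traces by Lemma \ref{lew}.
Finally we round its entries to $0,\pm1$ without creating new odd traces.
Throughout, $p$ is odd.

\medskip\emph{The initial matrix.} Set $k=21600$ and $b=(k-4)/3$. Call the $6k$
triples $(a,s,i)\in\mathbb{Z}_3\times\mathbb{Z}_2\times\{1,\ldots,k\}$
\emph{blocks}, and call $a$ the \emph{group} of the block. Define a matrix
indexed by the blocks by
\[
B=I_{6k}+\frac1k\,Q\otimes J_k,\qquad\text{where}\quad
Q=b\,I_3\otimes K_2-\frac12K_3\otimes(kI_2+bK_2).
\]
Its diagonal entries are $1$, and its entry at distinct blocks $(a,s,i)$ and
$(a',s',i')$ is given by the table
\[
\begin{array}{c|cc}
 & s=s' & s\neq s'\\ \hline
a=a' & 0 & b/k\\
a\neq a' & -1/2 & -b/(2k)
\end{array}
\]
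The eigenvalues of $I_6+Q$ are $1+b\varepsilon-\kappa(k+b\varepsilon)/2$, where
$\kappa$ runs through $2,-1,-1$ and $\varepsilon=\pm1$. These are
\[
1-k,\quad1-k,\quad k-1,\quad k-1,\quad3,\quad3.
\]
The other $6k-6$ eigenvalues of $B$ are equal to $1$. Let $M=B\otimes K_m$. Its
indices, which we call \emph{points}, consist of a block and one of $m$
\emph{labels}. We have
\begin{equation}
\tr M^p=(2\cdot3^p+6k-6)(N^p-N).\label{trm}
\end{equation}

\emph{Cancelling the odd traces.} Choose disjoint sets $X_0,X_1,X_2$ of $N/4$
labels each. For $a\in\mathbb{Z}_3$, there are $kN/4=360\cdot15N$ points that lie
in a block of the form $(a,0,i)$ and have their label in $X_a$. Partition them into
sets $P_{a,j}$ of size $15N$, where $j\in\mathbb{Z}_{360}$. All entries of $M$
between $P_{a,j}$ and $P_{a',j'}$ equal $-1/2$ when $a\neq a'$.

There are $360^2=6k$ triples $(P_{0,j},P_{1,j'},P_{2,j+j'})$, and any two of them
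have at most one set in common. On each of $6k-4$ of these triples place a copy of
the tripartite matrix $W\otimes J_6$, whose classes have size $15N$. Multiply two
of the copies by $1/2$ and the other $6k-6$ by $1/6$. Extended by zeros, they give
symmetric matrices $R_1,\ldots,R_{6k-4}$ indexed by the points. These matrices
have pairwise disjoint supports, their entries are at most $1/2$ in absolute
value, and they vanish wherever the entry of $M$ is not $-1/2$. By Lemma
\ref{lew} and (\ref{trm}),
\begin{equation}
\sum_i\tr R_i^p=(2\cdot3^p+6k-6)(N-N^p)=-\tr M^p.\label{trr}
\end{equation}

Let $c=2^{17}$, so that $c>6k$. From a Sylvester--Hadamard matrix take pairwise
orthogonal vectors $\mathbf{e}_0,\ldots,\mathbf{e}_{6k-4}\in\{\pm1\}^c$, with
$\mathbf{e}_0$ the all-ones vector, and set
\[
M'=M\otimes J_c+\sum_{i\geq1}R_i\otimes\mathbf{e}_i\mathbf{e}_i^{\top}.
\]
Each index of $M'$ inherits a block, a group and a label. From (\ref{orth}) and
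(\ref{trr}) we get
\begin{equation}
\tr(M')^p=c^p\Big(\tr M^p+\sum_i\tr R_i^p\Big)=0.\label{trmp}
\end{equation}
The entries of $M'$ lie in $[-1,1]$ and are multiples of $1/(6k)$. They are
nonnegative within groups and nonpositive between groups. The diagonal blocks of
$M'$ are equal to $K_m\otimes J_c$. Moreover,
\[
|M'|=|M|\otimes J_c-\sum_{i\geq1}R_i\otimes\mathbf{e}_i\mathbf{e}_i^{\top},
\]
and the last sum has zero row sums. Since all row sums of $|B|$ are equal, so are
those of $|M'|$.

\medskip\emph{Rounding.} Set $q=12k$. Let $\theta=1$ in case (i) and $\theta=1/2$
in case (ii). Order the blocks linearly, let $\mathcal{E}$ be the set of unordered
pairs of distinct blocks, and put
\[
\Phi=\mathbb{Z}_q^{\mathcal{E}}\times\{1,2,3,4\}.
\]
Denote the coordinates of $\varphi\in\Phi$ by $\varphi_e$, for $e\in\mathcal{E}$,
and $\varphi_*$. The vertices of $Y$ are the pairs $(u,\varphi)$, where $u$ is an
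index of $M'$ and $\varphi\in\Phi$. Their number is $C_0m$, with $C_0=6kc|\Phi|$.

Suppose that the block of $u$ precedes the block of $v$. Let $e$ be this pair of
blocks and let $w=\theta M'_{uv}$; note that $q|w|$ is an integer between $0$ and
$q$. Define
\[
Y_{(u,\varphi),(v,\psi)}=Y_{(v,\psi),(u,\varphi)}=
\begin{cases}
\operatorname{sign}w & \text{if }\varphi_e-\psi_e\in\{0,1,\ldots,q|w|-1\},\\
0 & \text{otherwise.}
\end{cases}
\]
For the diagonal blocks, let $S=2A(F)-K_m$ and
\[
Z=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
The matrix $Z$ has zero row sums, and $\tr Z^p=0$ because its second factor has
eigenvalues $\pm\sqrt2$. If $u$ and $v$ lie in the same block and have labels $x$
and $y$, define
\[
Y_{(u,\varphi),(v,\psi)}=
\begin{cases}
(K_m)_{xy} & \text{in case (i),}\\[2pt]
\frac12\left((K_m)_{xy}+S_{xy}Z_{\varphi_*\psi_*}\right) & \text{in case (ii).}
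\end{cases}
\]
Then $Y$ is a signed graph and satisfies (c). If we let the label of a vertex vary
and fix all its other coordinates, we obtain an $m$-set whose principal submatrix
is $K_m$ in case (i). In case (ii) this submatrix is $A(F)$ or $A(\overline{F})$
according as $Z_{\varphi_*\varphi_*}$ is $1$ or $-1$. The diagonal of $Z$ is
$(1,-1,1,-1)$, so (d) holds.

To prove (a), observe that for fixed $u,v$ the entries $Y_{(u,\varphi),(v,\psi)}$
all have the same weak sign and form a $\Phi\times\Phi$ matrix in which every row
and every column has mean $\theta M'_{uv}$. Write
\begin{equation}
Y=\theta M'\otimes J_{|\Phi|}+\sum_{e\in\mathcal{E}}E_e+E_*,\label{dec}
\end{equation}
where $E_e$ is supported on the entries joining the two blocks of $e$, and $E_*$
is supported on the diagonal blocks. Regard a column as a function of
$(u,\varphi)$. The columns of the first term depend only on $u$. The columns of
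$E_e$ depend only on $u$ and $\varphi_e$, and have mean zero in $\varphi_e$. The
columns of $E_*$ depend only on $u$ and $\varphi_*$, and have mean zero in
$\varphi_*$. Hence the terms of (\ref{dec}) have pairwise orthogonal column spaces.

The odd traces of the first term vanish by (\ref{trmp}). Those of $E_e$ vanish
because its support is bipartite. Finally, $E_*$ is zero in case (i), and is the
Kronecker product of a symmetric matrix and $Z$ in case (ii), so its odd traces
vanish too. Now (a) follows from (\ref{orth}).

It remains to prove (b). By the observation on means, the row sums of $|Y|$ are
$\theta|\Phi|$ times those of $|M'|$, so $|Y|$ is regular. The matrices $R_i$
vanish on all rows and columns with $s=1$. Thus three vertices with distinct
labels and the same $\varphi$, taken from the blocks $(0,1,1)$, $(1,1,1)$ and
$(2,1,1)$, form a triangle.

Given a block, choose a second block in the same group with the other value of
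$s$, and let $e$ be this pair. For indices with distinct labels in these two
blocks we have $q|w|=4\theta(k-4)\geq2$. Therefore any two vertices of the first
block whose coordinates $\varphi_e$ are equal or consecutive have a common
neighbor in the second block. So each block lies in a single component of $|Y|$.
Every block with $s=0$ is joined by some edge to every block with $s=1$, and hence
$|Y|$ is connected.
\end{proof}

To pass from signed graphs to graphs we use $2$-lifts, whose spectra are well
known; see, e.g., \cite{BiLi06}. For a signed graph $Y$ on a set $V$, let
$\Lambda(Y)$ be the graph on $V\times\{0,1\}$ in which $(u,\sigma)$ and $(v,\tau)$
are adjacent if and only if $Y_{uv}=(-1)^{\sigma+\tau}$.

\begin{lemma}
\label{lelift} Let $Y$ be a signed graph with $\tr Y^p=0$ for all odd $p$. Then
$\Lambda(Y)$ and $\Lambda(-Y)$ are cospectral. If $|Y|$ contains a triangle, so do
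both lifts; if in addition $|Y|$ is connected, so are both lifts.
\end{lemma}

\begin{proof}
The adjacency matrix of $\Lambda(Y)$ is
\[
|Y|\otimes\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}
+Y\otimes\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\]
so its eigenvalues are those of $|Y|$ together with those of $Y$. Replacing $Y$ by
$-Y$ changes neither list. If $|Y|$ contains a triangle, the cube of the above
matrix has trace $\tr|Y|^3>0$, so both lifts contain triangles.

Suppose further that $|Y|$ is connected and $\Lambda(Y)$ is not. Then a component
of $\Lambda(Y)$ contains exactly one vertex $(v,\sigma_v)$ for each $v\in V$, and
$Y_{uv}=(-1)^{\sigma_u+\sigma_v}|Y_{uv}|$ for all $u,v$. This gives
$\tr Y^3=\tr|Y|^3>0$, a contradiction. The same argument applies to $-Y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmain} and \ref{thsmall}]
Take $Y$ from Theorem \ref{thsign}, and set
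\[
G=\Lambda(-Y),\qquad H=\Lambda(Y),\qquad C=2C_0.
\]
Both graphs are regular since $|Y|$ is. By Lemma \ref{lelift} they are connected
and cospectral, and $\chi(G)\geq3$. Each $m$-set in (d) lifts to two $m$-sets of
$H$, one for each value of $\sigma$, and these give the required partition of
$V(H)$.

If $v$ is in group $a\in\mathbb{Z}_3$, give the vertex $(v,\sigma)$ of $G$ the color
$a+\sigma\pmod 3$. By (c), the ends of an edge of $G$ have either the same group
and different values of $\sigma$, or different groups and the same value of
$\sigma$. Either way their colors differ. Thus $\chi(G)=3$, proving Theorem
\ref{thmain}.

For Theorem \ref{thsmall}, let $Y=K_{N+1}\oplus W$. Its odd traces vanish by Lemma
\ref{lew}, so $G=\Lambda(-Y)$ and $H=\Lambda(Y)$ are cospectral graphs of order
$17N+2$. Clearly $H$ contains $K_{N+1}$. The graph $G$ is the disjoint union of
the bipartite graph $\Lambda(-K_{N+1})$ and the tripartite graph $\Lambda(-W)$,
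and it contains a triangle, so $\chi(G)=3$. Given $n\geq70$, take the largest
admissible $N$ with $17N+2\leq n$, and add isolated vertices to both graphs. Then
$34N+2>n$, whence $N+1>n/34$.
\end{proof}

The matrix $W$ has about $N/t$ eigenvalues of size about $t$, at every scale $t$
from $1$ to $N$. Our last theorem shows that a tail at least this heavy cannot be
avoided in Theorem \ref{thmain}(i).

\begin{theorem}
\label{thtail} Let $G$ and $H$ be cospectral graphs of order $n$, and set
$K=\chi(G)+\chi(\overline{H})$. For $t\geq0$, let $r(t)$ be the number of their
eigenvalues of absolute value greater than $t$. Then
\begin{equation}
K\,(r(t)+1)(t+1)\geq n.\label{tail}
\end{equation}
If the nonzero eigenvalues take $s$ distinct absolute values, then
$n\leq(5K^2)^{2^s}$.
\end{theorem}

\begin{proof}
Let $r=r(t)$. Use the spectral decomposition to write $A(G)=R+E$ and
$A(H)=R'+E'$, where $R$ and $R'$ carry the $r$ eigenvalues of absolute value
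greater than $t$. Then $\tr R=\tr R'$, and $E,E'$ have operator norm at most $t$.

For a color class $U$ of $G$, the principal submatrix $R_U=-E_U$ has rank at most
$r$ and norm at most $t$. Summing over the classes gives $|\tr R|\leq\chi(G)rt$.
For a clique $U$ of $H$, the matrix $R'_U-J_{|U|}=-(E'_U+I)$ has rank at most $r+1$
and norm at most $t+1$. Summing over a partition into $\chi(\overline{H})$ cliques
gives $|\tr R'-n|\leq\chi(\overline{H})(r+1)(t+1)$. Together these inequalities
imply (\ref{tail}).

Now let $t_0=0$, let $t_1<\cdots<t_s$ be the nonzero absolute values, and put
$u_i=n/(t_i+1)\geq1$. For $i<s$ we have $r(t_i)\leq4u_{i+1}^2$. Indeed, if
$t_{i+1}\geq1$, this follows from $r(t_i)t_{i+1}^2\leq\tr A(G)^2\leq n^2$;
otherwise it follows from $r(t_i)\leq n\leq2u_{i+1}$. Hence (\ref{tail}) gives
$u_s\leq K$ and $5Ku_i\leq(5Ku_{i+1})^2$ for $i<s$. By iteration,
$n=u_0\leq(5K^2)^{2^s}$.
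\end{proof}

\bigskip

\textbf{Concluding remarks}

The number $3$ in Theorems \ref{thmain} and \ref{thsmall} cannot be lowered, since
a graph cospectral with a bipartite graph is bipartite. For the spectrum in
Theorem \ref{thmain}(i), the bounds (\ref{hw}) differ by a factor of order $n$, yet
neither can be substantially improved. The lower one, rounded up, equals $3$ and is
attained by $G$, while the upper one is within a factor $C$ of $\chi(H)$.

Signed graphs $Y$ that have a symmetric spectrum but are not switching isomorphic
to $-Y$ were asked for in \cite{BCKW18} and constructed in \cite{GHMP20}. Theorem
\ref{thsign} shows how unlike $Y$ and $-Y$ can be.

We have found the order of magnitude of the gap, but not the best constants.

\begin{problem}
Find the least $C$ for which arbitrarily large $3$-chromatic graphs are cospectral
with graphs that can be partitioned into $C$ cliques.
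\end{problem}

The spectrum also decides whether a graph contains a triangle, and all our
examples do.

\begin{problem}
How large can the chromatic number of a triangle-free graph of order $n$ be, if it
is cospectral with a $3$-chromatic graph?
\end{problem}

\end{document}
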